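\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{sit}[thm]{}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{Birational transformations of standard graphs via fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted graph, standard model, elementary transformation, fan}

\begin{document}

\begin{abstract}
By a theorem of Flenner, Kaliman and Zaidenberg, a birational
transformation between semistandard weighted graphs factors into
elementary transformations, all dominated by an inner blowup of any
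given resolution. We give a short self-contained proof, for arbitrary
graphs. Chains and cycles are developed into fans winding around the
origin of the plane, and the factorization is read off from these fans.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Two completions of an algebraic surface differ by blowups and blowdowns
in the boundary, and this leads to the study of the same operations on
weighted graphs. Normal forms were obtained by Danilov and Gizatullin
\cite{DaGi} for chains and by Daigle \cite{Dai} for forests. Flenner,
Kaliman and Zaidenberg \cite{FKZ} treated general graphs, and also the
transformations between their normal forms. Their central result
\cite[Theorem 3.1]{FKZ} says that if $\G$ dominates two semistandard
graphs $A$ and $B$, then $A\dashrightarrow B$ is a product of elementary
transformations, each dominated by an inner blowup of
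$\G$.\footnote{The corrigendum \cite{FKZc} concerns a corollary and
leaves this theorem unchanged.}

Here we give a simpler proof of this theorem, including the assertion on
dominations; see Theorem \ref{main}. We regard the vertices of a chain
or a cycle as directions in the plane, and record them by angles in $\R$
rather than in $\R/2\pi\Z$. A vertex has weight $0$ exactly when its
neighbors differ by $\pi$, and elementary transformations slide it
between them. Chains are then compared by splitting off one angle $\pi$
at a time (Proposition \ref{chains}). For a cycle, the monodromy
dictates the position of the vertices up to such slides (Proposition
\ref{cycles}). A short induction reduces the theorem to these two cases.

Let us compare this with the argument of \cite{FKZ}. We need neither the
intersection form and Zariski's Lemma, nor the invariance of the
branching points, nor the reduction of cycles to standard form. The
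greatest saving is in the circular case. There \cite[\S 3.3]{FKZ}
introduces almost standard graphs, produces a common vertex of $A$ and
$B$ by one case analysis, and concludes by another. We compute instead
the trace and the quadratic form of a $2\times 2$ matrix. No result of
\cite{FKZ} is used, but several of its ideas are: the lifting of inner
blowups, the splitting of two vertices off a chain, and the induction on
the branching number through an intermediate normal form (see
\cite[Lemma 3.8, Propositions 3.4 and 2.9, and \S 3.4]{FKZ}). The
convenient notion of a balanced graph is due to Palka
\cite[\S 2.3]{Pa}. He mentions there a more direct proof of his own for
boundaries which are forests; we do not know of a published version.

The dictionary between chains and fans and Lemma \ref{hj} are classical
in the theory of toric surfaces and cusps, see \cite{Fu,Hi,Od}. Lifts to
the universal cover were applied to polygons and fans in \cite{PR,KPP},
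and the development of a cycle is familiar from log Calabi--Yau surfaces
\cite{GHK}. The monodromy serves to classify cycles under wider sets of
moves in Neumann's plumbing calculus \cite{Ne} and, recently, in
\cite[Appendix B]{GHH}.

\section{Weighted graphs}

\subsection{Generalities}

Graphs are finite and connected, their vertices have integer weights,
and loops and multiple edges are allowed. A loop contributes $2$ to the
degree. A vertex is a \emph{tip} if its degree is $\le 1$ and a
\emph{branching point} if it is $\ge 3$. We put
$\nu(\G)=\sum_v\max\{0,\deg v-2\}$.

A nonempty graph with all degrees equal to $2$ is \emph{circular} and is
written $((w_1,\dots,w_n))$, where the $w_i$ are the weights. Removing
the branching points from a non-circular graph leaves a union of chains
$[[w_1,\dots,w_n]]$, its \emph{segments}. A \emph{twig} is a segment
joined to the rest of the graph by exactly one edge.

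\begin{defi}
An \emph{inner blowup} subdivides an edge by a new vertex of weight $-1$
and lowers the weight at each end of the edge by $1$ (so by $2$ for a
loop). An \emph{outer blowup} attaches a new tip of weight $-1$ to a
vertex and lowers the weight of this vertex by $1$. The inverse
operations are \emph{blowdowns}. A \emph{birational transformation} is a
sequence of blowups and blowdowns, and a \emph{domination} $\G\to A$ is
a sequence of blowdowns. Sequences that differ by the order of commuting
steps are not distinguished. The result of any finite sequence of inner
blowups is also called an inner blowup of $\G$.

To avoid an exception, we allow $[[-1]]$ to be blown down to the empty
graph, which counts as a chain. This creates no new dominations of
nonempty graphs.
\end{defi}

\begin{lem}\label{comm}
Let $\G\to A$ be a domination.
\begin{enumerate}[(a)]
\item If a domination $\G\to X$ contracts only vertices that are
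contracted in $A$, then $\G\to A$ factors through $X$. In particular, a
domination is determined by the set of vertices it contracts.
\item Let $A'\to A$ be the blowup of an edge $e$. Then either $\G\to A$
factors through $A'$, or $e$ is an edge of $\G$ and the blowup of $\G$
at $e$ dominates $A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $v$ be the first vertex blown down on the way to $X$. On the way
to $A$ no neighbor of $v$ is blown down before $v$, since the weight of
$v$ would then become and remain $\ge 0$. Blowdowns of non-adjacent
vertices commute, so $v$ can be blown down first. Now use induction.

(b) Read $\G\to A$ backwards as a sequence of blowups. The blowup at $e$
commutes with every blowup with another center. So it can be made first
if it occurs in the sequence, and it can be made before or after the
whole sequence, with the same result, if it does not.
\end{proof}

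By (b), any two inner blowups of $\G$ are dominated by a third. An outer
blowup at a vertex of $A$ likewise lifts to $\G$. Hence every birational
transformation $A\dashrightarrow B$ is given by a pair of dominations
$A\leftarrow\G\to B$.

\subsection{Admissible dominations}

A blowdown does not change $\nu$ unless it removes a tip adjacent to a
branching point, in which case $\nu$ drops by $1$. A domination is
\emph{admissible} if it preserves $\nu$. It then retains all branching
points with their degrees, acts on the different segments independently,
and does not erase any twig. A twig $T$ is \emph{contractible} if some
domination $\G\to\G/T$ contracts precisely the vertices of $T$. In this
case $\nu(\G/T)=\nu(\G)-1$.

\begin{lem}\label{twig}
Let $\G\to A$ be a domination.
\begin{enumerate}[(a)]
\item If it is not admissible, then it factors through $\G/T$ for some
contractible twig $T$.
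\item If it is admissible and $\G$ has a contractible twig, then some
twig of $A$ contains a vertex of weight $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first blowdown that lowers $\nu$ removes the last vertex of a
twig $T$ of $\G$. Up to this moment no branching point has been
contracted, so the blowdowns in $T$ can be made before all others.

(b) The image of a contractible twig is nonempty, and it is still
contractible by Lemma \ref{comm}(a).
\end{proof}

\subsection{Elementary transformations}

\begin{defi}
Let $v$ be a vertex of $A$ of weight $0$ and degree $\le 2$, without a
loop. Blow up an edge at $v$; if $v$ is a tip, an outer blowup at $v$ is
allowed instead. Then blow down $v$. The resulting diagram
$A\leftarrow E\to A'$ is an \emph{elementary
transformation}.\footnote{This includes $[[0]]\leftarrow[[-1,-1]]\to[[0]]$,
as in \cite[Definition 3.5]{FKZ}.}
\end{defi}

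Its inverse is again elementary, and $A'$ is isomorphic to $A$ apart
from the weights. Repeated elementary transformations at the middle
vertex, which involve only inner blowups, change a subchain
\begin{equation}\label{move}
[[a,0,b]]\quad\text{into}\quad[[0,0,a+b]]\quad\text{or into}\quad
[[a+b,0,0]].
\end{equation}

\begin{nota}\label{sim}
Given dominations $A\leftarrow\G\to B$, we write $A\sim_\G B$ if there
are elementary transformations
\[
A=A_0\leftarrow E_1\to A_1\leftarrow\dots\leftarrow E_m\to A_m=B
\qquad(m\ge 0)
\]
and an inner blowup $\G'$ of $\G$ which dominates all these graphs,
compatibly with the arrows and with the given dominations of $A$ and
$B$. The product of these transformations is then the given
transformation $A\dashrightarrow B$.

By Lemma \ref{comm}(b), $\sim_\G$ is an equivalence relation, and in
proving $A\sim_\G B$ we may replace $\G$ by an inner blowup of $\G$, or
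by a graph through which both dominations factor.
\end{nota}

\subsection{Semistandard and balanced graphs}

We write $0_l$ for a string of $l$ zeros.

\begin{defi}\label{std}
As in \cite[Definition 2.13]{FKZ}, the \emph{standard circular} graphs
are
\[
((0_{2k},w_1,\dots,w_n)),\qquad((0_l,w)),\qquad((0_{2k},-1,-1)),
\]
where $k,l\ge 0$, $n\ge 1$, $w_i\le-2$ and $w\le 0$. A graph is
\emph{semistandard} if it is standard circular, or if it is non-circular
and each segment has the form $[[0_l,w_1,\dots,w_n]]$ or
$[[0_l,w_1,\dots,w_n,0]]$ with $l,n\ge 0$ and $w_i\le-2$.

A non-circular graph is \emph{balanced} if each weight on its segments
is either $0$ or $\le-2$ (cf.\ \cite{Pa}). Thus a semistandard graph is
balanced or standard circular.
\end{defi}

\begin{lem}\label{exist}
A graph $X$ with at least one edge has an inner blowup which dominates a
balanced or a circular graph.
\end{lem}

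\begin{proof}
By Lemma \ref{comm}(b) it suffices to reach such a graph by inner
blowups and arbitrary blowdowns, in any order. We may assume that $X$ is
non-circular and, after inner blowups, that all weights are $\le 0$.

We claim that a subchain $L$ of a segment, with weights $\le 0$, can be
turned into a possibly empty chain with weights $0$ or $\le-2$, while
outside $L$ only the weights of its neighbors change. We use induction
on the length. If $L$ has no zero, then either we are done or we blow
down a vertex of weight $-1$; the weights remain $\le 0$. If $L=[[0]]$
there is nothing to do. Otherwise we bring a zero to an end of $L$ by
\eqref{move}, so that $L=[[0,w,L']]$ with all weights $\le0$. We apply
the claim to $L'$. Then we make the second weight $\le-2$ by elementary
transformations at the first vertex, always blowing up the edge between
these two vertices. This proves the claim.

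Now apply the claim to the segments, one after another. If no twig
disappears, the result is balanced. As soon as a twig disappears, $\nu$
drops and an edge remains, and we conclude by induction on $\nu$.
\end{proof}

\section{Birational transformations of semistandard graphs}

We can now state the theorem. For semistandard graphs it is
\cite[Theorem 3.1]{FKZ}.

\begin{thm}\label{main}
Let each of $A$ and $B$ be balanced or standard circular. Then
$A\sim_\G B$ for every pair of dominations $A\leftarrow\G\to B$.

In particular, every birational transformation between semistandard
graphs is a product of elementary transformations. If it is given by
dominations from $\G$, then all the steps can be chosen to be dominated
by one inner blowup of $\G$.
\end{thm}

We introduce fans in Subsection \ref{s:fans}, apply them to chains and
cycles in Subsections \ref{s:lin} and \ref{s:circ}, and finish the proof
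in Subsection \ref{s:proof}.

\subsection{Fans}\label{s:fans}

\begin{defi}
A \emph{ray} is a number $x\in\R$ such that $(\cos x,\sin x)$ is a
positive multiple of a primitive vector $\bar x\in\Z^2$. A \emph{fan} is
a sequence of at least two rays $(x_i)$, either finite or indexed by
$\Z$, such that
\[
0<x_{i+1}-x_i<\pi\quad\text{and}\quad\det(\bar x_i,\bar x_{i+1})=1.
\]
It \emph{fills} the smallest interval of $\R$ containing its rays. A ray
$x_i$ with two neighbors is \emph{inner}, and its \emph{weight} is the
integer $w_i$ with
\begin{equation}\label{rec}
\bar x_{i-1}+w_i\bar x_i+\bar x_{i+1}=0.
\end{equation}
\end{defi}

\begin{sit}\label{dict}
Solving \eqref{rec} recursively shows that every sequence of integers is
the sequence of weights of a fan. Translation by $\pi$ preserves fans
and their weights. Inserting between $x_i$ and $x_{i+1}$ the ray with
vector $\bar x_i+\bar x_{i+1}$ changes the weights as a blowup does.
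Conversely, a ray of weight $-1$ can be deleted, and this is a blowdown.

We have $w_i=0$ if and only if $x_{i+1}=x_{i-1}+\pi$. In this case $x_i$
can be replaced by any ray $v$ such that $(x_{i-1},v)$ is a fan. These
rays have the vectors $\bar x_i+m\bar x_{i-1}$, $m\in\Z$, and depend
monotonically on $m$. Changing $m$ by $\pm1$ is an elementary
transformation: we insert a ray on one side of the old one and delete
the old one. We say that $x_i$ \emph{slides} to $v$. Only the weights of
its two neighbors are affected.
\end{sit}

The following fact goes back to the Hirzebruch--Jung continued
fractions.

\begin{lem}\label{hj}
In a fan with all weights $\le-2$, any two rays differ by less than
$\pi$. Two such fans which fill the same interval are equal.
\end{lem}

\begin{proof}
Fix $i$, let $f$ be the linear form with
$f(\bar x_i)=f(\bar x_{i+1})=1$, and put $f_j=f(\bar x_j)$. If
$f_j\ge f_{j-1}\ge 1$, then $f_{j+1}\ge 2f_j-f_{j-1}\ge f_j$ by
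\eqref{rec}. The same holds in the opposite direction, so all
$f_j\ge 1$. Hence the sector $K\subset\R^2$ swept out by the fan lies in
the half-plane $f>0$ (we omit the origin). This gives the first
assertion.

Every lattice point of $K$ is a non-negative integral combination of two
consecutive $\bar x_j$. Thus $f\ge 1$ on $K\cap\Z^2$, and neither
$\bar x_i$ nor $\bar x_{i+1}$ is a sum of two lattice points of $K$. As
$i$ is arbitrary, the $\bar x_j$ are exactly the lattice points of $K$
which are not such sums.
\end{proof}

\subsection{The linear case}\label{s:lin}

We call a fan \emph{balanced} if each of its weights is $0$ or $\le-2$.

\begin{prop}\label{chains}
Let $P$ and $Q$ be balanced fans with the same first ray $x$ and the
same last ray $y$, and let $I$ be an interval containing their inner
rays. Then $P$ can be transformed into $Q$ by slides, during which all
inner rays stay in $I$.
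\end{prop}

\begin{proof}
We use induction on $\lfloor(y-x)/\pi\rfloor$. If $y-x<\pi$, then no
weight is $0$, and $P=Q$ by Lemma \ref{hj}. Otherwise the same lemma
shows that both fans have a zero weight. If $y-x=\pi$, this forces
$P=(x,a,y)$ and $Q=(x,b,y)$, and we slide $a$ to $b$.

Let $y-x>\pi$, so that both fans have at least two inner rays. The moves
\eqref{move}, applied to three inner rays, keep a fan balanced and fix
its first and last inner rays. They allow us to make the first weight
zero, unless the only zero is the last weight; and symmetrically.

Suppose that the first weight can be made zero in both fans. Then
\[
P=(x,a,x+\pi,\dots,y),\qquad Q=(x,b,x+\pi,\dots,y).
\]
We slide $a$ to $b$ and apply induction to the parts from $x+\pi$ to
$y$. The case where the last weight can be made zero in both fans is
symmetric.

In the remaining case we may assume that the only zero of
$P=(x,a,\dots)$ is its first weight, and the only zero of
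$Q=(x,b,\dots)$ is its last weight. By Lemma \ref{hj}, the part of $P$
from $x+\pi$ to $y$ is the translate by $\pi$ of the part of $Q$ from
$x$ to $y-\pi$. Sliding $a$ to $b$ therefore turns $P$ into
$(x,b,x+\pi,b+\pi,\dots)$. This fan is balanced and its second weight is
zero, so we are in the previous case.
\end{proof}

\begin{cor}\label{adm}
If $A\leftarrow\G\to B$ are admissible dominations of balanced graphs,
then $A\sim_\G B$.
\end{cor}

\begin{proof}
Represent the vertices of a segment of $\G$ by the inner rays of a
finite fan $F$ with the same weights. Each end ray stands for the
adjacent branching point, if there is one on that side, and is called
\emph{free} otherwise. An insertion next to a free ray is an outer
blowup at a tip, and every other insertion is an inner blowup.

Deleting the contracted rays gives balanced subfans $P$ and $Q$ of $F$,
for $A$ and $B$ respectively, with the same end rays. We apply
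Proposition \ref{chains}, taking for $I$ the interval from the first to
the last inner ray of $F$. The slides are elementary transformations of
$A$. By Lemma \ref{comm}(b), applied to the fans with the end rays
counted as vertices, each ray inserted on the way either belongs to $F$
already or can be inserted in $F$, so that the domination persists. In
the second case the new ray lies in $I$, hence between two inner rays of
$F$, and so the blowup of $\G$ is inner.

After treating all segments in this way we have replaced $\G$ by an
inner blowup, and $A$ by a graph in which the same vertices survive as
in $B$. By Lemma \ref{comm}(a) this graph is $B$.
\end{proof}

\subsection{The circular case}\label{s:circ}

\begin{prop}\label{cycles}
If a circular graph $\G$ dominates standard circular graphs $A$ and $B$,
then $A\sim_\G B$.
\end{prop}

\begin{proof}
Let $\G$ have $r$ vertices, and let $(g_i)_{i\in\Z}$ be a fan whose
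weights repeat those of $\G$ periodically. By \eqref{rec} there is
$M\in\SL_2(\Z)$ with $M\bar g_i=\bar g_{i+r}$ for all $i$. Its action on
directions lifts to an increasing homeomorphism $\mu$ of $\R$, which
commutes with translation by $\pi$ and satisfies $\mu(g_i)=g_{i+r}$. The
vertices of $\G$ are the $\mu$-orbits of the $g_i$, and we identify $A$
and $B$ with $\mu$-invariant subfans.

Below, a slide is always applied to a whole $\mu$-orbit, in a fan with
at least two orbits. It is then a sequence of elementary transformations
of the circular graph. These involve only inner blowups, so by Lemma
\ref{comm} it suffices to transform the fan $A$ into the fan $B$ by
slides.

\smallskip\noindent\emph{Step 1: the core.}
By Definition \ref{std} we have $A=((0_{2k},W))$, where $k\ge 0$ and the
string $W$, of length $n\ge 1$, is of one of three types:
\begin{enumerate}
\item[(I)] $(w_1,\dots,w_n)$ with all $w_i\le-2$;
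\item[(II)] $(0)$, $(-1)$ or $(-1,-1)$;
\item[(III)] $(0,w)$ with $w\le 0$.
\end{enumerate}
Starting from the last vertex of $W$, one period of the fan $A$ reads
\[
c_0,\ c_1,\ c_0+\pi,\ c_1+\pi,\ \dots,\ c_0+k\pi,\ c_1+k\pi,\
\dots,\ c_n+k\pi=\mu(c_0)
\]
for certain rays $c_0,\dots,c_n$. Put $\lambda(z)=\mu(z)-k\pi$ and
$c_{i+n}=\lambda(c_i)$. Then $C=(c_i)_{i\in\Z}$ is a fan whose weights
repeat $W$. We call it the \emph{core} of $A$. The map $\lambda$ lifts
$N=(-1)^kM$, and the quadratic form $q(u)=\det(u,Nu)$ has in the
direction $z$ the sign of $\sin(\lambda(z)-z)$.

\smallskip\noindent\emph{Step 2: what $\mu$ determines.}
In type (I), Lemma \ref{hj} shows that $C$ fills a bounded open interval
$J$. Its end points, and their translates by $\pi\Z$, are fixed by
$\lambda$. Hence $\tr N\ge 2$ and $|\lambda(z)-z|<\pi$ for all $z$.
Moreover $\lambda(z)>z$ on $J$, so $J$ is a maximal interval of
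directions on which $q>0$. A binary quadratic form has at most one such
interval modulo $\pi$. By Lemma \ref{hj}, $N$ thus determines $C$ up to
translation by $\pi\Z$.

In the other types \eqref{rec} gives, for
$u=(s,t)=s\bar c_0+t\bar c_1$:
\[
\begin{array}{c|cccc}
W&(0)&(-1)&(-1,-1)&(0,w)\\ \hline
Nu&(-t,\,s)&(-t,\,s+t)&(-s-t,\,s)&(-s+wt,\,-t)\\
\tr N&0&1&-1&-2\\
q(u)&s^2+t^2&s^2+st+t^2&s^2+st+t^2&-wt^2
\end{array}
\]
Here $q\ge 0$ and $0<c_n-c_0\le\pi$, so $0\le\lambda(z)-z\le\pi$ for all
$z$ by continuity. In type (II) the $\bar c_i$ run cyclically through
the four or six integral solutions of $q=1$, and so $N$ determines $C$.

In all types we have found that $\mu(z)\le z+(k+1)\pi$ for all $z$,
whereas $\mu(c_0)>c_0+k\pi$. Hence $\mu$ determines $k$, then $\lambda$
and $N$, and then the type, by means of $\tr N$. All these data are
therefore the same for $A$ and $B$. In types (I) and (II) the core of
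$B$ is $C+j\pi$ for some $j\in\Z$.

\smallskip\noindent\emph{Step 3: types} (I) \emph{and} (II).
If $k=0$, then $A$ and $B$ are their own cores, and both fill the same
interval as $(g_i)$. So $A=B$, by Lemma \ref{hj} in type (I) and by
Step 2 in type (II).

Let $k\ge 1$. Call three consecutive rays $z,v,z+\pi$ a
\emph{half-turn}. Given a non-decreasing sequence of integers
$h=(h_i)_{i\in\Z}$ with $h_{i+n}=h_i+k$, form a $\mu$-invariant fan
$P(h)$ as follows: for each $i$, go from $c_i+h_{i-1}\pi$ to
$c_i+h_i\pi$ by $h_i-h_{i-1}$ half-turns, and then step to
$c_{i+1}+h_i\pi$. The middle rays of the half-turns have weight $0$, so
$P(h)$ is well defined up to slides. By Steps 1 and 2, $A=P(h)$ and
$B=P(h')$ for suitable $h$ and $h'$.

If $h_i<h_{i+1}$, the step from $z=c_i+h_i\pi$ to $z'=c_{i+1}+h_i\pi$ is
followed by a half-turn. The slide
\[
(z,\ z',\ v,\ z'+\pi)\ \dashrightarrow\ (z,\ z',\ z+\pi,\ z'+\pi)
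\]
puts the half-turn before the step. In other words, it raises by $1$ the
terms of $h$ with index in $i+n\Z$.

Now let $H=\max(h,h')$, taken termwise. If $h_i<H_i$ for some $i$, then
this also holds for the last index at which $h$ takes the value $h_i$;
such an index exists since $k\ge 1$. At this index $h$ can be raised.
Repeating this, we slide $P(h)$ to $P(H)$. The same applies to $P(h')$.

\smallskip\noindent\emph{Step 4: type} (III).
Here $c_2=c_0+\pi$, so $A$ consists of the rays $c_0+\pi\Z$ joined by
half-turns. Up to slides it is determined by $\pm\bar c_0$. If
$N\ne-1$, then $\pm\bar c_0$ are the only primitive eigenvectors of $N$,
so they are the same for $B$. If $N=-1$, then all weights of $A$ and of
$B$ vanish, and $A=\{c_0,c_1\}+\pi\Z$. Sliding every second ray replaces
the basis $(\bar c_0,\bar c_1)$ by $(\bar c_0,\bar c_1\pm\bar c_0)$ or by
$(\bar c_0\pm\bar c_1,\bar c_1)$. These operations generate $\SL_2(\Z)$,
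so we can reach the basis that defines $B$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

Suppose first that $A$ and $B$ are both standard circular. If $\G$ is
not circular, then it has a branching point, and by Lemma \ref{twig}(a)
the domination $\G\to A$ factors through some $\G/T$. The vertices of
the twig $T$ lie on no cycle, so they are contracted in $B$ too. By
Lemma \ref{comm}(a) we may replace $\G$ by $\G/T$. After finitely many
steps $\G$ is circular, and Proposition \ref{cycles} applies.

It remains to prove the following assertion, for which we use induction
on $\nu(\G)$.

\smallskip\noindent
\emph{If $A$ is balanced and $B$ is balanced or circular, then
$A\sim_\G B$.}
\smallskip

\noindent
Note that the conclusion forces $B$ to be non-circular, since elementary
transformations preserve the underlying graph.

If $\G$ has no contractible twig, then both dominations are admissible
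by Lemma \ref{twig}(a). As $A$ is non-circular, so are $\G$ and $B$, and
Corollary \ref{adm} applies.

Otherwise neither domination is admissible, by Lemma \ref{twig}(b). So
they factor as $\G\to\G/T\to A$ and $\G\to\G/T'\to B$ with contractible
twigs $T$ and $T'$. If $T=T'$, we apply induction to $\G/T$. If
$T\ne T'$, let $X$ be the result of contracting both twigs. Apart from
the weights, $X$ is the subgraph of $\G$ complementary to $T\cup T'$. It
has an edge, because the branching point adjacent to $T$ loses at most
two of its edges. The inner blowups of $X$ provided by Lemma \ref{exist}
can be made in $\G$, and they change neither $T$, $T'$ nor $\nu(\G)$.
Thus we may assume that $X$ dominates a balanced or circular graph $D$.

Induction, applied to $A\leftarrow\G/T\to D$, gives $A\sim_\G D$. In
particular $D$ is non-circular, hence balanced. Applied to
$D\leftarrow\G/T'\to B$, it then gives $D\sim_\G B$. Therefore
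$A\sim_\G B$. \qed

\end{document}
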